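\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\tie}{\mathrm{tie}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\widetilde}
\newcommand{\bd}{\trianglelefteq}

\begin{document}

\title{A Lyndon Basis for Unrooted Trees and Milnor Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first non-vanishing Milnor invariants of a link form an element of the kernel $\sD$ of the bracket $\sL_1\otimes\sL\to\sL$ on a free Lie ring. The same group receives the Johnson homomorphisms, and it is rationally spanned by labeled unrooted trees. Orr found its rank in each degree, but bases have been available only in special cases. In this paper we construct a basis of $\sD$ over the integers, in every degree and on any number of generators. It is indexed by the pairs of Lyndon words that satisfy two conditions on prefixes. From the same pairs we obtain an explicit maximal set of linearly independent Milnor invariants of each length, with arbitrary repetitions among the indices. We also decompose the tree groups of Whitney tower theory into explicit cyclic summands.
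\end{abstract}

\maketitle

\section{Introduction}
Several invariants in low-dimensional topology take their values in one and the same graded abelian group. If $\sL=\bigoplus_n\sL_n$ is the free Lie ring on $x_1,\ldots,x_m$, the degree $n$ part of this group is
$$\sD_n=\operatorname{Ker}\bigl(\sL_1\otimes\sL_{n+1}\longrightarrow\sL_{n+2}\bigr),$$
where the map is the bracket. So an element of $\sD_n$ is a solution of the equation $\sum_i[x_i,f_i]=0$ with $f_i\in\sL_{n+1}$.

If the $x_i$ are the meridians of a link whose Milnor invariants of length at most $n+1$ vanish, then the longitudes give such a solution. Its coefficients are the invariants $\bar\mu(I)$ of length $n+2$, and membership in $\sD_n$ amounts to Milnor's shuffle and cyclic symmetry relations \cite{M2}. Orr \cite{O} showed that the number of independent invariants of this length is $m\operatorname{rank}\sL_{n+1}-\operatorname{rank}\sL_{n+2}$, the rank of $\sD_n$. Cochran \cite{Coc} realized the invariants by Bing doubling, and Habegger and Masbaum \cite{HM} described them rationally by unrooted trees.

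If instead the $x_i$ form a symplectic basis for the homology of a surface, $\sD_n$ is the group of symplectic derivations of degree $n$, which is the target of the $n$th Johnson homomorphism \cite{Mor}. The groups $\sD_n$ also appear as the special derivations of braid theory \cite{ES}, in the third homology of free nilpotent groups \cite{IO}, and in the intersection theory of Whitney towers \cite{CST2}.

Orr's formula is a difference, and it leaves open which invariants, or which trees, are independent. For rooted trees the corresponding question is answered by the bases of Hall and of Lyndon and Shirshov \cite{CFL,Reu,Sh}. These also cover the unrooted trees in which some label occurs exactly once, since that leaf can serve as a root; an example is Milnor's list of link homotopy invariants \cite{M1}. Once every label is repeated, no leaf is preferred, and the known results are partial. For $m=2$, Remeslennikov and St\"ohr \cite{RS} found two infinite series of solutions. Baranov, Ivanov and Novikov \cite{BIN} described the part in which one generator occurs twice, and gave the rank and a family of elements when it occurs three times. For general $m$, Enomoto and Satoh \cite{ES} recently worked out bases in lengths up to five, and they point out how complicated it is to write down generators even in low degrees. As far as we know, no basis had been found in general. We give one here.

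Order the words in $x_1<\cdots<x_m$ lexicographically, with a proper prefix of a word counted as smaller than the word. A \emph{Lyndon word} is a nonempty word that is smaller than each of its nonempty proper suffixes. If a Lyndon word $\ell$ is not a letter, write
$$\ell=\ell'\ell'',$$
where $\ell'$ is the longest proper prefix of $\ell$ that is Lyndon. Then $\ell''$ is Lyndon too, and we define brackets $P_\ell\in\sL$ by $P_x=x$ for a letter $x$ and $P_\ell=[P_{\ell'},P_{\ell''}]$. For words $p$ and $w$, with $p$ nonempty, let $e_p(w)$ be the largest $j\geq0$ such that $w$ begins with $p^j$.

\begin{defn}\label{def:adm}
A pair $(u,v)$ of Lyndon words is \emph{admissible} if $u=v$, or if $u<v$ and both of the following hold.
\begin{enumerate}
\item[(a)] Either $u$ is a letter or $e_{u'}(u)=e_{u'}(v)$.
\item[(b)] Either $v$ is a letter or $e_u(v)=e_u(v'')$.
\end{enumerate}
The \emph{length} of the pair is the length of the word $uv$.
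\end{defn}

We regard $\sD_n$ as a subgroup of the free associative ring, via $x\otimes f\mapsto xf$. For homogeneous $f,g\in\sL$ of total degree $n+2$, let $\langle f,g\rangle$ be the sum of the $n+2$ cyclic rotations of $fg$. When $f$ and $g$ are rooted trees, this is the usual element of $\sD_n$ associated to the unrooted tree obtained by joining their roots (Lemma~\ref{lem:pairing}). Put
$$t(u,v)=\langle P_u,P_v\rangle\quad\text{if }u<v,\qquad\qquad t(u,u)=\tfrac12\langle P_u,P_u\rangle.$$

\begin{thm}\label{thm:basis}
For all $m\geq1$ and $n\geq0$, the elements $t(u,v)$, where $(u,v)$ runs over the admissible pairs of length $n+2$, form a $\Z$-basis of $\sD_n$.
\end{thm}

To each admissible pair we also assign a word $I(u,v)$, which will be the index sequence of a Milnor invariant. Let $\rev w$ denote the word $w$ read backwards.

\begin{defn}\label{def:index}
If $u$ is not a proper prefix of $v$, let $I(u,v)=v\,\rev u$. If it is, call a Lyndon word $\ell$ \emph{simple} when $\ell$ is a letter or $\ell'\leq u$, and let
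$$I(u,v)=v'\,s(v'')\,\rev u,\qquad\text{where}\quad
s(\ell)=\begin{cases}
\rev\ell&\text{if $\ell$ is simple,}\\
\ell''\,s(\ell')&\text{if $\ell$ is not simple but $\ell''$ is,}\\
\ell'\,s(\ell'')&\text{otherwise.}
\end{cases}$$
\end{defn}

\begin{thm}\label{thm:dual}
The admissible pairs of length $n+2$ can be ordered so that the matrix whose $(\beta,\gamma)$ entry is the coefficient of $I(\gamma)$ in $t(\beta)$ is triangular with nonzero diagonal entries.
\end{thm}

It follows that the $\bar\mu(I(u,v))$ are linearly independent, and that every first non-vanishing Milnor invariant is a rational combination of them (Corollary~\ref{cor:milnor}). Unlike Theorem~\ref{thm:basis}, this is only a rational statement. An example in Section~\ref{sec:applications} shows that no choice of index sequences can make it integral. In that section we also combine Theorem~\ref{thm:basis} with the Levine conjecture, proved by Conant, Schneiderman and Teichner \cite{CST1}, to obtain a normal form in the group of trees modulo the IHX and antisymmetry relations.

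Both theorems are proved by induction on length, for all ordered alphabets at once. Lazard elimination of the smallest letter $c$ passes to an alphabet of \emph{blocks} $\ad_c^j(x)$, in which words are shorter. For rooted trees this is the whole induction step. For unrooted trees one must also divide by the image of the derivation $\partial=\ad_c$, which raises the \emph{height} $j$ of a block (Proposition~\ref{prop:iota}). The leading part of $\partial$ raises a block of greatest height. It is injective, and we cancel it. What survives is of two kinds. There are the trees in which the greatest height occurs at least twice, and induction applies to these. The rest is isomorphic to a quotient of the free Lie ring (Lemma~\ref{lem:exact}), so it can be described by rooted trees. Conditions (a) and (b) are what this recursion produces.

For Theorem~\ref{thm:dual}, we read a cyclic word outwards from one point, in both directions. The longest run of the letter $c$ arises where two blocks of greatest height stand back to back. This configuration is preserved by elimination, and it accounts for the reversed words in Definition~\ref{def:index}.

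Figure~\ref{table} shows the result for two letters, written $1$ and $2$.

\begin{figure}[ht]
$$
\begin{array}{c|l|l||c|l|l}
\text{length}&(u,v)&I(u,v)&\text{length}&(u,v)&I(u,v)\\
\hline
4&(12,\,12)&1221&8&(1,\,1212122)&12122211\\
6&(112,\,112)&112211&8&(1,\,1221222)&12222211\\
6&(1,\,12122)&122211&8&(1222,\,1222)&12222221\\
6&(122,\,122)&122221&9&(1,\,11211212)&112122111\\
8&(1112,\,1112)&11122111&9&(11212,\,1122)&112221211\\
8&(1,\,1121122)&11222111&9&(1,\,12122122)&121222211\\
8&(1122,\,1122)&11222211&9&(12,\,1221222)&122222121
\end{array}
$$
\caption{The admissible pairs on two letters, in lengths $3$ through $9$.}\label{table}
\end{figure}

\section{Trees as cyclic tensors}\label{sec:trees}
In this section we describe $\sD$ over an arbitrary alphabet. The facts collected here are standard, and we include the short proofs.

An \emph{alphabet} $X$ is a totally ordered set, possibly infinite. Let $T(X)$ be the free associative ring on $X$, and let $\sL(X)\subset T(X)$ be the free Lie ring. A word \emph{occurs} in $F\in T(X)$ if its coefficient in $F$ is nonzero. The \emph{content} of a word is its multiset of letters. The groups in this section are graded by content, and in a statement about one content we are free to discard the letters that do not belong to it. The definitions of the introduction make sense over any alphabet.

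Let $\rho$ be the linear map that moves the first letter of a word to the end. An element $F\in T(X)$ without constant term can be written uniquely as $F=\sum_{x\in X}xF_x$, and we call the $F_x$ its \emph{components}.

\begin{defn}
Let $\sD(X)$ be the group of all such $F$ for which $\rho F=F$ and every component $F_x$ lies in $\sL(X)$.
\end{defn}

Since $F-\rho F=\sum_x[x,F_x]$, the part of $\sD(\{x_1,\ldots,x_m\})$ of length $n+2$ is $\sD_n$. Let $N$ act as $1+\rho+\cdots+\rho^{k-1}$ on words of length $k$, so that $\langle f,g\rangle=N(fg)$.

\begin{lem}\label{lem:pairing}
Let $f,g,h\in\sL(X)$.
\begin{enumerate}
\item $\langle f,g\rangle=\langle g,f\rangle$ and $\langle[f,g],h\rangle=\langle f,[g,h]\rangle$.
\item Suppose that $f$ and $g$ are iterated brackets of letters, and join the corresponding rooted trees at their roots. Then
$$\langle f,g\rangle=\sum_\lambda x_\lambda B_\lambda,$$
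where $\lambda$ runs over the leaves of the resulting tree, $x_\lambda$ is the label of $\lambda$, and $B_\lambda$ is the bracket obtained by taking $\lambda$ as the root.
\item $\langle f,g\rangle$ and $\frac12\langle f,f\rangle$ lie in $\sD(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) holds because $N$ vanishes on commutators. Both sides of (2) are compatible with renaming letters, so we may assume that the leaves have distinct labels. For each leaf, repeated use of (1) gives $\langle f,g\rangle=\langle x_\lambda,B_\lambda\rangle$. The words of $N(x_\lambda B_\lambda)$ that begin with $x_\lambda$ add up to $x_\lambda B_\lambda$, which proves (2). The image of $N$ is fixed by $\rho$, so (2) shows that $\langle f,g\rangle\in\sD(X)$. If $f=g$ in (2), the two halves of the tree contribute equally, so $\frac12\langle f,f\rangle\in\sD(X)$. The same follows for arbitrary $f$ by symmetry and bilinearity.
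\end{proof}

\begin{lem}\label{lem:root}
Let $Z\subset X$.
\begin{enumerate}
\item If $F\in\sD(X)$ and $F_z=0$ for all $z\in Z$, then $F$ involves no letter of $Z$.
\item The map $F\mapsto(F_z)_{z\in Z}$ identifies the part of $\sD(X)$ of total degree one in the letters of $Z$ with $\bigoplus_{z\in Z}\sL(X\setminus Z)$. Its inverse is $(f_z)\mapsto\sum_z\langle z,f_z\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
If a word containing $z$ occurs in $F$, then so does a rotation of it that begins with $z$. This gives (1), and the injectivity in (2). The $z$-component of $\sum_z\langle z,f_z\rangle$ is $f_z$, which gives the rest.
\end{proof}

\section{Eliminating the smallest letter}\label{sec:elimination}
We now recall Lazard elimination and its relation to Lyndon words (see \cite{Reu,V}), and then work out what it does to admissible pairs and to $\sD$.

Suppose that $X$ has a smallest letter $c$. For $x\neq c$ and $j\geq0$, call the word $c^jx$ a \emph{block} of \emph{height} $j$. Let $X_c$ be the set of blocks, ordered as words, and regard it as a new alphabet. Note that a block of greater height is \emph{smaller}. No block is a proper prefix of another. Hence the words over $X_c$ can be identified with the words over $X$ that do not end in $c$, and the order and the prefix relation are the same over the two alphabets. We make this identification throughout.

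The \emph{expansion} is the ring homomorphism $T(X_c)\to T(X)$ given by
\begin{equation}\label{eq:expansion}
c^jx\longmapsto\ad_c^j(x)=\sum_{i=0}^j(-1)^i\binom ji\,c^{j-i}xc^i.
\end{equation}
Lazard's elimination theorem \cite[Theorem 0.6]{Reu} says that it embeds $\sL(X_c)$ in $\sL(X)$, and that
$$\sL(X)=\Z c\oplus\sL(X_c).$$
Let $\partial$ be the derivation of $T(X_c)$ that sends each block $c^jx$ to $c^{j+1}x$. On $\sL(X_c)$ it agrees with $\ad_c$. It is injective there, because only polynomials in $c$ commute with $c$ in $T(X)$.

For a word $V$ over $X_c$, let $V^{\op}$ consist of the same blocks in the opposite order. The next lemma is immediate from \eqref{eq:expansion}.

\begin{lem}\label{lem:expansion}
The smallest word occurring in the expansion of $V$ is $V$ itself, and its coefficient is $1$. Reversing all the words in the expansion of $V$ gives the expansion of $V^{\op}$, up to sign.
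\end{lem}

\subsection{Lyndon words and admissible pairs}
A Lyndon word begins with its smallest letter, and does not end with that letter unless it has length one. So the Lyndon words over $X$ other than $c$ are words over $X_c$, and they are clearly Lyndon over $X_c$. Conversely, let $\ell$ be Lyndon over $X_c$. Its first block has the greatest height, so a suffix that starts in the interior of a block begins with fewer $c$'s than $\ell$ does, and is larger than $\ell$. Thus $\ell$ is Lyndon over $X$.

It follows that if $\ell$ has at least two blocks, the factorization $\ell=\ell'\ell''$ is the same over both alphabets. If $\ell=c^jx$ is a single block and $j\geq1$, then over $X$ we have $\ell'=c$ and $\ell''=c^{j-1}x$.

\begin{lem}\label{lem:lyndon}
The following hold over every alphabet.
\begin{enumerate}
\item If the Lyndon word $\ell$ is not a letter, then $\ell''$ is Lyndon. Moreover, either $\ell''$ is a letter or it has the same first letter as $\ell$.
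\item If $\ell\neq c$, then $P_\ell$ over $X$ is the expansion of $P_\ell$ over $X_c$.
\item The $P_\ell$ form a basis of $\sL(X)$. The smallest word occurring in $P_\ell$ is $\ell$, and its coefficient is $1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use induction on the length, taking $c$ to be the first letter of $\ell$. The case of one block is clear. Otherwise apply the inductive hypothesis over $X_c$, where $\ell$ is shorter. It shows that $\ell''$ is Lyndon, and that it is a block or begins with the first block of $\ell$. In both cases it is a letter of $X$ or begins with $c$. Statement (2) follows from the description of the factorization above. Statement (3) follows, one content at a time, from (2), the elimination theorem and Lemma~\ref{lem:expansion}, again by induction on the length.
\end{proof}

The \emph{height} of a word or a content over $X_c$ is the greatest height of its blocks. We call it \emph{tied} if at least two of its blocks, counted with multiplicity, have that height. A Lyndon word $v$ over $X_c$ is \emph{critical} if it has at least two blocks and is not of the form $\ell y$, with $\ell$ Lyndon and $y$ a block of smaller height than $v$.

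\begin{lem}\label{lem:adm}
Let $u\leq v$ be Lyndon words over $X$.
\begin{enumerate}
\item If $u\neq c$, then $(u,v)$ is admissible over $X$ if and only if it is admissible over $X_c$ and $uv$ is tied. In that case $u$ and $v$ have the same height.
\item If $u=c<v$, then $(u,v)$ is admissible if and only if $v$ is a letter of $X$ or $v$ is critical.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may assume $u<v$. Condition (b) has the same meaning over both alphabets if $v$ has at least two blocks. If $v$ is one block, then (b) holds over both: when $v$ is not a letter of $X$, the blocks $v$ and $v''$ are larger than $u$, so $u$ is a prefix of neither.

Now consider (a). If $u$ has at least two blocks, (a) has the same meaning over both alphabets. It forces $v$ to begin with $u'$, so that $u$ and $v$ have the same first block and $uv$ is tied. If $u$ is one block, then (a) holds over $X_c$. Since $u$ is the smallest block of $uv$, the word $uv$ is tied exactly when $v$ has the same height as $u$. When $u$ has positive height, this is condition (a) over $X$. When $u$ has height $0$, both conditions hold automatically.

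In (2), condition (a) holds, and so does (b) if $v$ is a letter. If $v$ is one block of positive height, then (b) fails. If $v$ has at least two blocks, (b) says that $v''$ has the same height as $v$. By Lemma~\ref{lem:lyndon}(1) over $X_c$, this fails exactly when $v''$ is a single block of smaller height, that is, when $v$ is not critical.
\end{proof}

\subsection{The effect on $\sD$}
A superscript $r$ will denote the part spanned by contents with exactly $r$ letters different from $c$. Over $X_c$, this is the part of length $r$. Notice that $\partial$ preserves $\sD(X_c)^r$.

\begin{prop}\label{prop:iota}
For $r\geq2$ there is an exact sequence
$$\sD(X_c)^r\overset{\partial}{\longrightarrow}\sD(X_c)^r\overset{\iota}{\longrightarrow}\sD(X)^r\longrightarrow0,$$
where $\iota$ preserves the content over $X$ and carries $\langle f,g\rangle$, formed over $X_c$, to $\langle f,g\rangle$, formed over $X$.
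\end{prop}
\begin{proof}
Write $K=\sL(X_c)$. The derivation $\partial$ acts on the short exact sequence
$$0\to\sD(X_c)^r\to\Z X_c\otimes K^{r-1}\to K^r\to0,$$
and it is injective on $K^r$. Its cokernel on the middle term is $\bigoplus_{x\neq c}x\otimes K^{r-1}$, by way of the map $c^jx\otimes f\mapsto x\otimes(-\partial)^jf$. So the snake lemma identifies $\sD(X_c)^r/\partial\sD(X_c)^r$ with the group of families $(f_x)_{x\neq c}$ in $K^{r-1}$ such that $\sum_x[x,f_x]\in\partial K^r$.

On the other hand, an element of $\sD(X)^r$ has the form $cg+\sum_{x\neq c}xf_x$, where $g\in K^r$, $f_x\in K^{r-1}$ and $\partial g+\sum_x[x,f_x]=0$. Since $g$ is determined by the $f_x$, this is the same group of families. We have therefore defined $\iota$, by the formula
$$\iota(F)_x=\sum_{j\geq0}(-\partial)^jF_{c^jx}\qquad(x\neq c).$$

For the last assertion, take a tree over $X_c$ and replace each leaf $c^jx$ by the rooted tree $\ad_c^j(x)$. The old leaves correspond to the new leaves that are not labeled $c$. If rooting the old tree at a leaf $c^jx$ gives $B$, then rooting the new tree at the corresponding leaf $x$ gives $(-\ad_c)^jB$. By Lemma~\ref{lem:pairing}(2), this agrees with the formula for $\iota$.
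\end{proof}

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:basis}
We will show that the elements $t(u,v)$ form a basis of $\sD(X)$ for every alphabet $X$. The main step is to find a basis for the cokernel in Proposition~\ref{prop:iota}.

Keep the notation of Section~\ref{sec:elimination}, fix $r\geq2$, and let $E=\sD(X_c)^r$. Let $E^{\tie}\subset E$ be the part spanned by tied contents. For each critical word $v$ with $r$ blocks, choose an expression $P_v=\sum_{y\in X_c}[y,h_y]$ that is homogeneous in content, and put
$$\hat v=\sum_y\langle\partial y,h_y\rangle\in E.$$
By Proposition~\ref{prop:iota} and Lemma~\ref{lem:pairing}(1),
\begin{equation}\label{eq:hat}
\iota(\hat v)=\sum_y\langle[c,y],h_y\rangle=\langle c,P_v\rangle.
\end{equation}

\begin{prop}\label{prop:coker}
Any basis of $E^{\tie}$ that is homogeneous in content, together with the elements $\hat v$, gives a basis of $E/\partial E$.
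\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Fix a content $\alpha$ of length $k\geq2$, and assume the theorem in smaller lengths over all alphabets. We may suppose that the smallest letter $c$ of $\alpha$ is the smallest letter of $X$. Let $r<k$ be the number of other letters in $\alpha$.

If $r=0$, then $\sD(X)$ is zero in content $\alpha$ unless $k=2$, when it is generated by $cc=t(c,c)$. If $r=1$, and the other letter is $x$, then by Lemma~\ref{lem:root}(2) it is zero unless $k=2$, when it is generated by $t(c,x)$. In both cases these are the only admissible pairs, by Lemma~\ref{lem:adm}(2).

Suppose $r\geq2$. By induction, $E^{\tie}$ has a basis consisting of the $t(u,v)$ for the pairs that have $r$ blocks, are admissible over $X_c$, and are tied. By Lemma~\ref{lem:adm}(1), these are the admissible pairs over $X$ that have $r$ blocks and have $u\neq c$. The map $\iota$ carries each such $t(u,v)$ to the element of the same name over $X$. The remaining admissible pairs are the $(c,v)$ with $v$ critical, and $\iota(\hat v)=t(c,v)$ by \eqref{eq:hat}. Propositions~\ref{prop:iota} and~\ref{prop:coker} now give the required basis of $\sD(X)^r$, and hence of its part of content $\alpha$.
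\end{proof}

\subsection{Proof of Proposition~\ref{prop:coker}}
Let $E_J$ be the part of $E$ of height $J$. It splits as $E_J^{\tie}\oplus E_J^{\one}$, according to whether the content is tied or has just one block of height $J$. Since $r\geq2$, we have $E_0^{\one}=0$. The derivation $\partial$ maps $E_J$ into $E_J\oplus E_{J+1}^{\one}$. Denote its second component by
$$\partial_+\colon E_J\to E_{J+1}^{\one}.$$

Let $M_J$ be the part of $\sL(X_c)^r$ of height $J$. Let $R_J\subset M_J$ be spanned by the brackets $[f,y]$, where $f\in\sL(X_c)^{r-1}$ has height $J$ and $y$ is a block of smaller height.

\begin{lem}\label{lem:exact}
There is an exact sequence
$$0\to E_J\overset{\partial_+}{\longrightarrow}E_{J+1}^{\one}\overset{\kappa}{\longrightarrow}M_J/R_J\to0.$$
If $v$ is critical of height $J$, then $\hat v\in E_J\oplus E_{J+1}^{\one}$, and $\kappa$ sends the second component of $\hat v$ to $P_v$.
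\end{lem}
\begin{proof}
Let $z$ run over the blocks of height $J$, and $y$ over the blocks of smaller height. By Lemma~\ref{lem:root}(2), the elements of $E_{J+1}^{\one}$ can be written uniquely as $\sum_z\langle\partial z,f_z\rangle$, with $f_z\in\sL(X_c)^{r-1}$ of height at most $J$. Here $f_z$ is the component at the block $\partial z$. Define $\kappa$ to send this element to $\sum_z[z,f_z]$. Every element of $M_J$ is a sum of brackets with blocks, so $\kappa$ is onto.

If $F\in E_J$, then the component of $\partial F$ at $\partial z$ is $F_z$. Therefore
$$\partial_+F=\sum_z\langle\partial z,F_z\rangle.$$
By Lemma~\ref{lem:root}(1), $\partial_+$ is injective. A family $(f_z)$ lies in the kernel of $\kappa$ exactly when there are $f_y\in\sL(X_c)^{r-1}$ of height $J$ with
$$\sum_z[z,f_z]+\sum_y[y,f_y]=0.$$
This says that the $f_z$ are components of an element of $E_J$, which proves exactness in the middle. The statement about $\hat v$ follows from its definition, since the terms $[y,h_y]$ lie in $R_J$.
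\end{proof}

\begin{lem}\label{lem:critical}
The $P_v$, for $v$ critical of height $J$ with $r$ blocks, form a basis of $M_J/R_J$.
\end{lem}
\begin{proof}
We work over $X_c$. The group $R_J$ is spanned by the brackets $[P_\ell,y]$, where $\ell$ is Lyndon of height $J$ with $r-1$ blocks and $y$ is a block of smaller height. The first block of $\ell$ is smaller than $y$. So the smallest word occurring in $[P_\ell,y]$ is $\ell y$, and its coefficient is $1$. By Lemma~\ref{lem:lyndon}(3), $\ell y$ is Lyndon, and $[P_\ell,y]$ equals $P_{\ell y}$ plus a combination of $P_w$ with $w>\ell y$ of the same content. The words $\ell y$ are the Lyndon words of height $J$ with $r$ blocks that are not critical, and each arises once. Hence the brackets $[P_\ell,y]$ and the critical $P_v$ together form a basis of $M_J$.
\end{proof}

Now let $C$ be the family in the statement of Proposition~\ref{prop:coker}, and let $B$ be a basis of $E$ that is homogeneous in height. From each member of $C$ and of $\partial B$, take its nonzero part of greatest height. By Lemmas~\ref{lem:exact} and~\ref{lem:critical}, these parts make up a basis of each $E_J^{\tie}$ and of each $E_J^{\one}$. By induction on the height, $C$ and $\partial B$ together form a basis of $E$. So $C$ gives a basis of $E/\partial E$, and Proposition~\ref{prop:coker} is proved.

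\section{Proof of Theorem~\ref{thm:dual}}\label{sec:dual}
The statement of Theorem~\ref{thm:dual} does not pass directly from $X_c$ to $X$, because a word over $X$ occurs in the expansions of several words over $X_c$. We will strengthen it to Proposition~\ref{prop:bounded}, which does. First we identify the words produced by the function $s$.

\subsection{The smallest word with a prescribed ending}
Let $Y\subset X$. For a Lyndon word $\ell$ whose first letter is not in $Y$, define
$$\ell^\flat=\begin{cases}
\ell&\text{if $\ell$ is a letter,}\\
\ell''(\ell')^\flat&\text{if $\ell''\in Y$,}\\
\ell'(\ell'')^\flat&\text{otherwise.}
\end{cases}$$
In the last case the first letter of $\ell''$ is not in $Y$, by Lemma~\ref{lem:lyndon}(1).

\begin{lem}\label{lem:flat}
The word $\ell^\flat$ occurs in $P_\ell$, and it is the smallest word occurring there that does not end in a letter of $Y$. The map $\ell\mapsto\ell^\flat$ is injective.
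\end{lem}
\begin{proof}
Use induction on the length, the case of a letter being trivial. Since $\ell^\flat$ has the same content as $\ell$, we may fix the content and eliminate its smallest letter $c\notin Y$. Regard $Y$ as a set of blocks of height $0$. The lemma holds over $X_c$, where $\ell$ is shorter.

If a word $V$ over $X_c$ ends in a block of $Y$, then every word in its expansion ends in $Y$. Otherwise write $V=Uc^jx$, where $c^jx\notin Y$ is the last block. By \eqref{eq:expansion}, the smallest word in the expansion of $V$ that does not end in $Y$ is
$$\tau(V)=\begin{cases}Uc^jx&\text{if }x\notin Y,\\ Uc^{j-1}xc&\text{if }x\in Y.\end{cases}$$
Two distinct words over $X_c$ with the given content over $X$ have the same number of blocks, and they already differ before the last block. So $\tau$ is strictly increasing on such words. In particular it is injective, and it carries the smallest word of $P_\ell$ over $X_c$ not ending in $Y$ to the corresponding smallest word over $X$, with no cancellation.

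It remains to check that $\tau$ carries $\ell^\flat$ over $X_c$ to $\ell^\flat$ over $X$. For a single block this follows from the factorization $c^jx=c\cdot c^{j-1}x$. For a word with several blocks, the two recursions take the same step.
\end{proof}

Let $v$ be a critical word over $X_c$, and let $z$ be the first block of $v''$. We define a word $v^\natural$ over $X_c$, using the two cases of Lemma~\ref{lem:lyndon}(1). If $v''=z$, put $v^\natural=v$. Otherwise $z$ is also the first block of $v$, and we put $v^\natural=v^\flat=v'(v'')^\flat$, formed over $X_c$ with $Y=X_c\setminus\{z\}$. In both cases $v^\natural$ begins with $v'$, and it is the smallest word over $X_c$ that occurs in $P_v$ and ends in $z$. The first and last blocks of $v^\natural$ are equal in the second case and different in the first. Together with Lemma~\ref{lem:flat}, this shows that $v^\natural$ determines $v$.

\subsection{Reading a word from both ends}
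For an admissible pair $\beta=(u,v)$, we split its index as $I(\beta)=b\,\rev a$. If $u$ is not a proper prefix of $v$, put $a=u$ and $b=v$. Otherwise the recursion for $s(v'')$ stops at some simple word $z$, so that $v's(v'')=b\,\rev z$ for a word $b$, and we put $a=uz$.

Write $W\bd b$ if $W<b$ or $b$ is a prefix of $W$. Observe that $W_1\leq W\bd b$ implies $W_1\bd b$. We say that a word $W$ is \emph{bounded by} $\beta$ if
$$W\bd b\qquad\text{and}\qquad\rev W\bd a.$$
In particular $I(\beta)$ is bounded by $\beta$.

To keep track of the original length during elimination, give every letter a positive integer \emph{weight}. The weight of a word, of a block or of a pair is the sum of the weights of its letters. Theorem~\ref{thm:dual} follows from the next proposition, with all weights equal to $1$.

\begin{prop}\label{prop:bounded}
Every finite set $\cS$ of admissible pairs of equal weight has a total order $\prec$ with the following properties.
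\begin{enumerate}
\item If $\beta,\gamma\in\cS$ and some word occurring in $t(\beta)$ is bounded by $\gamma$, then $\beta\preceq\gamma$.
\item The word $I(\beta)$ occurs in $t(\beta)$, and no other word occurring there is bounded by $\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the sum of the lengths of the pairs in $\cS$, over all weighted alphabets. Discard the letters that do not appear in $\cS$, and let $c$ be the smallest remaining letter.

If $(c,c)\in\cS$, put it first in the order. Since $cc$ is the only word of its weight that is bounded by $(c,c)$, and it occurs only in $t(c,c)=cc$, the assertions that involve this pair hold. We ignore it from now on.

For any other pair $\beta=(u,v)$, let $J$ be the height of $v$. Put $A(\beta)=2J$ if $u\neq c$, and $A(\beta)=2J+1$ if $u=c$. The words $a$ and $b$ are as follows.
\begin{itemize}
\item If $u\neq c$, they are the same whether $\beta$ is regarded as a pair over $X$ or over $X_c$. Indeed, a single block is simple over both alphabets, and longer words have the same factorization over both. By Lemma~\ref{lem:adm}(1), both $a$ and $b$ begin with $c^J$.
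\item If $u=c$ and $J=0$, then $a=c$ and $b=v$.
\item If $u=c$ and $J\geq1$, the simple words over $X_c$ are the blocks. Writing $v^\natural=wz$, with $z$ its last block, we have $a=cz$ and $b=w$. Here $z$ and the first block of $w$ have height $J$.
\end{itemize}
Consequently, a word of the given weight that is bounded by $\beta$ begins with $c^J$, and ends with $c^J$ or $c^{J+1}$ according as $A(\beta)$ is even or odd. Read cyclically, it contains a run of at least $A(\beta)$ letters $c$.

Conversely, a word occurring in $t(\beta)$ is a rotation of a word in the expansion of a product of blocks of height at most $J$, followed by one extra letter $c$ if $u=c$. A cyclic run of $c$'s receives at most $J$ letters from the block on each side of it, and possibly the extra letter. So it has length at most $A(\beta)$.

Order the pairs by decreasing $A$. It remains to order the pairs with one value of $A$, and to verify (1) and (2) for them.

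\emph{Case 1: $A=2J$.} These pairs are admissible over $X_c$, and the sum of their lengths there is smaller than that of $\cS$. (When $J=0$, this is because the pairs containing $c$ have been left out.) Order them by the inductive hypothesis, and write $t_c(\beta)$ for the element formed over $X_c$.

Let $W$ be a word of the given weight that is bounded by $\gamma$, so that it begins and ends with $c^J$. A run of length $2J$ receives exactly $J$ letters from each side. Hence only rotations that cut between two blocks can contribute to the coefficient of $W$ in $t(\beta)$. This coefficient is therefore the same as the coefficient of $W$ in the expansion of $t_c(\beta)$. If $W$ occurs in the expansion of $V$, then $V\leq W$ and $V^{\op}\leq\rev W$ by Lemma~\ref{lem:expansion}. So $V$ is bounded by $\gamma$ over $X_c$, and (1) follows by induction.

Now let $\gamma=\beta$. By induction, the only word of $t_c(\beta)$ that can contribute is $V=b\,a^{\op}$, and it does occur in $t_c(\beta)$. A word in its expansion has the form $W_1\rev{W_2}$, where $W_1$ and $W_2$ occur in the expansions of $b$ and $a$. Thus $W_1\geq b$ and $W_2\geq a$, and the lengths agree. Such a word is bounded by $\beta$ only if $W_1=b$ and $W_2=a$, and then its coefficient in the expansion is $\pm1$. This proves (2).

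\emph{Case 2: $A=2J+1$.} Let $\beta=(c,v)$ and $\gamma=(c,v_1)$, and let $W$ be a word of the given weight that is bounded by $\gamma$. A run of length $2J+1$ must have the extra letter in its middle. So $W=W_0c$, and the coefficient of $W$ in $t(\beta)=N(P_vc)$ is the coefficient of $W_0$ in $P_v$.

If $J=0$, order the pairs by $v$. When $W$ occurs in $t(\beta)$ we have $v\leq W_0\bd v_1$. As these three words have equal weight, $v\leq W_0\leq v_1$. Both assertions follow from this and Lemma~\ref{lem:lyndon}(3).

If $J\geq1$, write $v^\natural=wz$ and $v_1^\natural=w_1z_1$ as above. Order the pairs first by $z$ and then by $v^\natural$. Suppose that $W_0$ occurs in the expansion of a word $V$ of $P_v$ over $X_c$, and let $y$ be the last block of $V$. By Lemma~\ref{lem:expansion},
$$V\bd w_1\qquad\text{and}\qquad y\leq z_1.$$
The first block of $w_1$ is the smallest block of $v_1$, so the first block of $V$ is at most $z_1$ as well. It follows that $z\leq z_1$: either $v''=z$, in which case $V$ begins or ends with $z$, or else $z$ is the smallest block of $v$. If $z<z_1$, then $\beta\prec\gamma$. So assume that $z=z_1$.

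If $y<z$, then $z$ is not the smallest block of $v$. Hence $v''=z$ and $V$ begins with $z$. This forces $w_1$ to begin with $z$, while $v^\natural$ begins with a smaller block. Again $\beta\prec\gamma$.

If $y=z$, write $V=Uz$. Then $U\bd w_1$, and these two words have equal weight, so $V\leq w_1z=v_1^\natural$. Also $v^\natural\leq V$, because $V$ occurs in $P_v$ and ends in $z$. Thus $\beta\preceq\gamma$, which proves (1).

When $\gamma=\beta$, the same argument shows that only $V=v^\natural=wz$ can contribute, and this word does occur in $P_v$. As in Case 1, the only word in its expansion for which $W_0c$ is bounded by $\beta$ is $W_0=w\,\rev z$, with coefficient $\pm1$. Since $w\,\rev z\,c=I(\beta)$, this proves (2).
\end{proof}

\section{Independent Milnor invariants and normal forms for trees}\label{sec:applications}
Let $n\geq1$, and let $\mathbb M_n$ be the set of ordered, oriented $m$-component links in $S^3$ whose Milnor invariants of length at most $n+1$ vanish. We identify index sequences with words. For $K\in\mathbb M_n$ the invariants of length $n+2$ are integers, and we put
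$$\mu_n(K)=\sum_{|I|=n+2}\bar\mu_K(I)\,I.$$
This element lies in $\sD_n$ \cite{M2}, and the map $\mu_n\colon\mathbb M_n\to\sD_n$ is onto (see \cite{O,CST2}).

\begin{cor}\label{cor:milnor}
As $(u,v)$ runs over the admissible pairs of length $n+2$, the invariants $\bar\mu(I(u,v))$ are linearly independent functions on $\mathbb M_n$. Every Milnor invariant of length $n+2$ is a rational linear combination of them on $\mathbb M_n$. In particular, a link in $\mathbb M_n$ belongs to $\mathbb M_{n+1}$ if and only if they all vanish on it.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:basis} and~\ref{thm:dual}, the coefficients of the words $I(u,v)$ form a basis of $\operatorname{Hom}(\sD_n,\mathbb Q)$. Now use the surjectivity of $\mu_n$.
\end{proof}

{\bf Remark:} Rational coefficients cannot be avoided by choosing other index sequences. In the content with three $1$'s and three $2$'s, the group $\sD_4$ is generated by $t(1,12122)$. Expanding the brackets, one finds that the four words
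$$111222,\qquad112122,\qquad112212,\qquad121212,$$
which represent all the words of this content up to rotation, have coefficients $2$, $-3$, $-3$ and $12$. None of these divides all the others.

Theorem~\ref{thm:basis} also gives the general solution of $[x_1,f_1]+[x_2,f_2]=0$, the equation studied in \cite{RS,BIN}. For example, put $y_j=\ad_{x_1}^j(x_2)$. The solutions in which $x_2$ occurs three times have the basis
$$\bigl\langle x_1,[y_j,[y_j,y_i]]\bigr\rangle,\qquad0\leq i<j.$$
Indeed, there is no admissible pair of length three with a repeated letter, so by Lemma~\ref{lem:adm} only critical words contribute. A critical word with three blocks consists here of two equal blocks followed by a lower one.

Finally, let $\cT_n$ be the abelian group generated by oriented unitrivalent trees with $n+2$ leaves labeled by $1,\ldots,m$, modulo the IHX and antisymmetry relations. The formula of Lemma~\ref{lem:pairing}(2) defines a homomorphism $\eta\colon\cT_n\to\sD_n$. It factors through Levine's group $\sD'_n$, which is defined like $\sD_n$ but with the relation $[f,f]=0$ weakened to $[f,g]=-[g,f]$. We need two known results. Conant, Schneiderman and Teichner \cite{CST1} proved that $\eta'\colon\cT_n\to\sD'_n$ is an isomorphism for all $n$. Levine \cite{L1,L2} established the exact sequences
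$$0\to\sD'_{2k}\to\sD_{2k}\to\Z_2\otimes\sL_{k+1}\to0,$$
$$0\to\Z_2^m\otimes\sL_k\to\sD'_{2k-1}\to\sD_{2k-1}\to0,$$
where the injection in the second sequence sends $x_i\otimes f$ to $x_i\otimes[f,f]$.

\begin{cor}\label{cor:trees}
For an admissible pair $(u,v)$ of length $n+2$, let $\theta(u,v)\in\cT_n$ be the tree obtained by joining the roots of $P_u$ and $P_v$.
\begin{enumerate}
\item If $n$ is even, the $\theta(u,v)$ form a basis of $\cT_n$.
\item If $n=2k-1$, then $\cT_n$ is the direct sum of the free abelian group on the $\theta(u,v)$ and a $\Z_2$-vector space. A basis for the latter is given by the trees that join $x_i$ to $[P_w,P_w]$, where $1\leq i\leq m$ and $w$ is a Lyndon word of length $k$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose $n=2k$, and let $q$ be the number of Lyndon words of length $k+1$. By the results just quoted, $\eta$ is injective and its image has index $2^q$ in $\sD_n$. Now $\eta(\theta(u,v))$ is $t(u,v)$ when $u<v$, and it is $2t(u,u)$ for each of the $q$ pairs with $u=v$. By Theorem~\ref{thm:basis}, these elements are independent and span a subgroup of index $2^q$. So they form a basis of the image.

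Suppose $n=2k-1$. There are no pairs with $u=v$, so $\eta$ maps the $\theta(u,v)$ to a basis of $\sD_n$. They therefore span a free complement to the kernel of $\eta$, which is $\Z_2^m\otimes\sL_k$. The map $\eta'$ sends the tree joining $x_i$ to $[P_w,P_w]$ to $x_i\otimes[P_w,P_w]$, because the contributions of the two copies of $P_w$ cancel by antisymmetry. By Lemma~\ref{lem:lyndon}(3), these trees form a basis of the kernel.
\end{proof}

\end{document}
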